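# A short proof that involutions of surfaces with $p_g=0$ and $K^2=7$ are central

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Chen proved that every involution of a minimal complex surface of general type with $p_g=0$ and $K^2=7$ is central in the automorphism group. We give a short proof from textbook results. It uses no quotient surfaces, no covers and no classification of involutions.

## 1. Introduction

Throughout, $S$ is a smooth minimal complex surface of general type with $p_g=0$ and $K^2=7$, where $K=K_S$. Its automorphism group $G$ is finite.

**Theorem** (Chen [Ch2, Theorem 1.2]). *Every involution of $S$ lies in the centre of $G$.*

### Previous work

Chen's proof has two parts. The first shows that any two involutions commute. A counterexample gives a dihedral group acting on a pencil of curves of genus 3. Chen studies the reducible members of the pencil and the base points of its adjoint system, and deduces that the group has order 6. He then finds all fixed loci and reaches a contradiction on the quotient surface. This part uses results of Dolgachev, Mendes Lopes and Pardini [DMP] on surfaces with many nodes. The second part passes from commutativity to centrality. Both parts use the numerical classification of $(\mathbb Z/2)^2$-actions on $S$ from [Ch1].

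Chen and Shin [CS, Theorem 1.3] have recently shown that every involution of $S$ acts trivially on $H^2(S,\mathbb Q)$. This can replace most of the first part. However, it rests on the classification of involutions in [LS, CSZ] and on a new bound for nodes on numerical Godeaux surfaces, proved with binary codes and a bidouble cover. It also leaves the second part to be done.

### What is new

The statement is Chen's, and the contribution of this note is the proof. Let $G_0\subset G$ be the subgroup acting trivially on $H^2(S,\mathbb Q)$. Two elementary lemmas show that $[G:G_0]\le2$ and that every involution in $G_0$ is central in $G_0$. The theorem then follows from two new arguments.

* If $G\ne G_0$, the commutator subgroup has odd order (Proposition 4). This comes from the determinant of the action on $H^0(2K)$, and it replaces the classification in [Ch1].
* No involution inverts a nontrivial element of odd order in $G_0$ (Proposition 5). Otherwise $H^*(S,\mathbb Z)$ would have no 2-torsion, and the involution would have too many fixed points for Smith's inequality. This replaces the analysis of the pencil and of the quotient.

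Several ideas come from Chen's papers. The test that a Gram determinant must be a square is used throughout [Ch1], where the eigenspaces of $H^0(2K)$ also appear. The passage to a dihedral group is in [Ch2]. So is the observation that this group acts trivially on the adjoint system of a fixed curve, which we prove in Serre dual form in Step 3 of Proposition 5. No result of the papers cited above is assumed.

## 2. Standard facts

Since $S$ is of general type and $p_g=0$, we have $q=0$ and $\chi(\mathcal O_S)=1$. By Noether's formula the Betti numbers of $S$ are $1,0,3,0,1$. The exponential sequence gives $\operatorname{Pic}(S)=H^2(S,\mathbb Z)$. Let $T$ be the torsion subgroup of this group. Then $N=\operatorname{Pic}(S)/T$ is the group of numerical classes of divisors, and it is a unimodular lattice of signature $(1,2)$. The subgroup $G_0$ is the kernel of the action of $G$ on $N$.

The fixed locus of an involution $\alpha$ is the disjoint union of $k_\alpha$ points and a smooth curve $R_\alpha$, a priori possibly empty or disconnected. For $g\in G$ we have $R_{g\alpha g^{-1}}=g(R_\alpha)$.

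We use four general results.

**(V) Vanishing** [La, Theorem 4.3.1]. If a divisor $A$ on $S$ is nef and $A^2>0$, then $H^i(S,-A)=0$ for $i<2$. In particular, by Serre duality and Riemann–Roch, $2K$ has no higher cohomology and $h^0(2K)=8$.

**(L) Lefschetz formulas.** For an involution $\alpha$, the Euler number of the fixed locus is $\sum(-1)^i\operatorname{tr}(\alpha^*\mid H^i(S,\mathbb Q))$. If the action of $\alpha$ is lifted to a line bundle $M$, then [AS, §4]
$$
\sum_i(-1)^i\operatorname{tr}\big(\alpha^*\mid H^i(S,M)\big)=\sum_x\pm\frac14+\sum_C\pm\frac{2MC-KC}{4}.
$$
Here $x$ runs over the isolated fixed points and $C$ over the components of $R_\alpha$. Each sign is the eigenvalue of $\alpha$ on the fibres of $M$ there.

**(S) Smith's inequality** [Br, Chapter III, §4]. For an involution $\alpha$,
$$\dim H^*(\operatorname{Fix}(\alpha),\mathbb F_2)\le\dim H^*(S,\mathbb F_2).$$

**(E) The exponential sequence of a curve** [BHPV, Chapter II, §2]. Let $F\subset S$ be an effective divisor, possibly reducible or nonreduced. There is a natural exact sequence
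$$H^1(F,\mathcal O_F)\xrightarrow{\ \exp\ }\operatorname{Pic}(F)\longrightarrow H^2(F,\mathbb Z).$$
The last group is free, so every torsion line bundle on $F$ lies in the image of $\exp$.

The following consequences of (L) are well known; compare [DMP, Lemma 4.2] and [CCM, §3].

**Lemma 1.** *Let $\alpha$ be an involution and put $R=R_\alpha$.*

(a) *$k_\alpha=KR+4\ge4$.*

(b) *The $(-1)$-eigenspace of $\alpha$ on $H^0(2K)$ has dimension $(7-KR)/2$.*

(c) *$R^2$ is odd, so $R\neq0$. If $\alpha\in G_0$, then $R^2=-1$.*

*Proof.* The Jacobian determinant of $\alpha$ at a fixed point is $\pm1$. Hence all signs in (L) are positive for $M=\mathcal O_S$ and for $M=2K$.

For $M=\mathcal O_S$ we get $1=(k_\alpha-KR)/4$. Since $K$ is nef, this proves (a).

For $M=2K$ we find that the trace on the 8-dimensional space $H^0(2K)$ is $(k_\alpha+3KR)/4=1+KR$. This proves (b).

By adjunction, the fixed locus has Euler number $k_\alpha-KR-R^2=4-R^2$. Hence $R^2=2-\operatorname{tr}(\alpha^*\mid N)$. The trace is a sum of three numbers $\pm1$, and it equals 3 if $\alpha\in G_0$. This proves (c). ∎

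## 3. The action on the lattice

**Lemma 2.** *There is a class $\delta\in N$ with $K\delta=0$ and $\delta^2=-2$ such that every element of $G\setminus G_0$ acts on $N$ as the reflection $r(x)=x+(x\delta)\delta$. In particular $[G:G_0]\le2$, and $G_0$ contains the commutator subgroup $G'$.*

*Proof.* The class $K$ is primitive and $N$ is unimodular, so $K^\perp$ is a negative definite lattice of rank 2 and determinant 7. It is even, because $x^2\equiv Kx\pmod 2$ for all $x\in N$.

A reduced basis $\delta,\delta'$ of $K^\perp$ has
$$\delta^2=-2a,\qquad \delta\delta'=b,\qquad \delta'^2=-2c,\qquad 0\le b\le a\le c.$$
From $7=4ac-b^2\ge3a^2$ we get $(a,b,c)=(1,1,2)$. Thus
$$(u\delta+v\delta')^2=-\tfrac12\big((2u-v)^2+7v^2\big),$$
and $\pm\delta$ are the only vectors of square $-2$ in $K^\perp$.

Let $\varphi$ be an isometry of $N$ fixing $K$. Then $\varphi(\delta)=\pm\delta$. After composing with $r$ if necessary, we may assume that $\varphi$ fixes $\delta$, and we must show that $\varphi=1$.

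The orthogonal complement of $K$ and $\delta$ is spanned by the primitive vector $\varepsilon=\delta+2\delta'$, and $\varepsilon^2=-14$. So if $\varphi\neq1$, then $\varphi$ is the reflection $x\mapsto x+\frac17(x\varepsilon)\varepsilon$. This map does not preserve $N$, since by unimodularity some $x\in N$ has $x\varepsilon=1$. ∎

**Lemma 3.** *Suppose that an involution $\alpha\in G$ does not commute with an element $g\in G_0$. Then $g(R_\alpha)\ne R_\alpha$, the divisor $R_\alpha$ is nef, and $R_\alpha^2>0$. Consequently, every involution in $G_0$ is central in $G_0$.*

*Proof.* Put $\beta=g\alpha g^{-1}\ne\alpha$. Suppose that $R_\alpha$ and $R_\beta$ have a common component $C$. At a point of $C$, the differential of $\alpha\beta$ has determinant 1 and is the identity on the tangent line of $C$. So both its eigenvalues are 1. An automorphism of finite order is linearizable near a fixed point, so $\alpha\beta=1$, a contradiction.

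Thus $R_\alpha$ and $R_\beta=g(R_\alpha)$ are numerically equivalent nonzero effective divisors with no common component. Hence $R_\alpha$ is nef. Its square is nonnegative and odd, so it is positive. By Lemma 1(c), this cannot happen if $\alpha\in G_0$. ∎

**Proposition 4.** *If $G\ne G_0$, then $G'$ has odd order.*

*Proof.* Suppose that $|G'|$ is even. Pairing each element with its inverse shows that $G'$ contains an odd number of involutions. The group $G$ permutes them by conjugation. By Lemmas 2 and 3, this action factors through the group $G/G_0$ of order 2. So some involution $\gamma\in G'$ is central in $G$.

The curve $R=R_\gamma$ is then $G$-invariant, so $R\delta=0$ by Lemma 2. Also $R^2=-1$ by Lemma 1(c).

Since $\gamma\in G'$, its determinant on $H^0(2K)$ is 1. By Lemma 1(b), the number $(7-KR)/2$ is an even nonnegative integer. As $KR\ge0$, we get $KR\in\{3,7\}$. The Gram determinant of $K,R,\delta$ is therefore
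$$
\det\begin{pmatrix}7&KR&0\\ KR&-1&0\\ 0&0&-2\end{pmatrix}=2\big((KR)^2+7\big)\in\{32,\,112\}.
$$
But $N$ has rank 3 and determinant 1, so the Gram determinant of any three of its elements is a square. This is a contradiction. ∎

## 4. Dihedral groups

**Proposition 5.** *Let $\alpha\in G$ be an involution, and let $\sigma\in G_0$ have odd order $n$. If $\alpha\sigma\alpha=\sigma^{-1}$, then $\sigma=1$.*

*Proof.* Suppose that $n>1$, and put
$$R=R_\alpha,\qquad L=\mathcal O_S(R),\qquad \beta=\sigma\alpha\sigma^{-1}=\sigma^2\alpha,\qquad D=\langle\alpha,\sigma\rangle .$$
Since $n$ is odd, we have $\beta\ne\alpha$ and $D=\langle\alpha,\beta\rangle$. By Lemma 3, $R$ is nef, $R^2>0$, and $\sigma(R)\ne R$. We shall show that $nT=0$, and then contradict (S).

*Step 1. For every $F\in|L|$, the restriction map $T\to\operatorname{Pic}(F)$ is injective.*

Let $\eta\in T$ be nontrivial, and consider the exact sequence
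$$H^0(S,\eta)\to H^0(F,\eta|_F)\to H^1(S,\eta\otimes L^{-1}).$$
The first group is zero because $\eta$ is a nontrivial torsion bundle. The last group is zero by (V). So $\eta|_F$ has no nonzero section, and it is nontrivial.

*Step 2. The group $D$ fixes every element of $T$, and it fixes the class of $L$ in $\operatorname{Pic}(S)$.*

Since $\alpha$ is the identity on $R$, we have $(\alpha^*\eta)|_R\cong\eta|_R$ for every $\eta\in T$. By Step 1, $\alpha$ acts trivially on $T$. Hence so does its conjugate $\beta$, and so does $D$.

The class of $R-R_\beta=R-\sigma(R)$ lies in $T$, because $\sigma\in G_0$. Thus $\beta$ fixes both this class and the class of $R_\beta$, so it fixes $L$. Clearly $\alpha$ fixes $L$ too.

*Step 3. There is a $\sigma$-invariant divisor $F\in|L|$ such that $\sigma^*$ acts on $H^1(F,\mathcal O_F)$ as a scalar $\lambda\ne1$.*

By Step 2, each $g\in D$ has a lift to $L$, that is, an isomorphism $g^*L\cong L$. A lift is unique up to a scalar, and it defines operators $g^*$ on $H^0(S,L)$ and on $V=H^2(S,L^{-1})$.

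Let $s\in H^0(S,L)$ be a nonzero section with divisor $F$. Since $p_g=q=0$, the sequence
$$0\to L^{-1}\xrightarrow{\ s\ }\mathcal O_S\to\mathcal O_F\to0$$
gives an isomorphism $\partial\colon H^1(F,\mathcal O_F)\to V$. If $g^*s=\lambda s$, then $g$ preserves $F$, and
$$\partial\circ g^*=\lambda\, g^*\circ\partial. \tag{$*$}$$
Indeed, $\partial$ is computed by lifting a cocycle to $\mathcal O_S$, writing its coboundary as $su$, and taking the class of $u$. The formula follows from $g^*(su)=s\cdot\lambda g^*u$.

First apply $(*)$ with $g=\alpha$ and $F=R$. Since $\alpha$ is the identity on $R$, it acts on $V$ as a scalar. Hence so does its conjugate $\beta$, and so does every element of $D$. We may therefore choose the lift of $\sigma$ so that $\sigma^*$ is the identity on $V$.

On $H^0(S,L)$ the operator $\sigma^*$ is diagonalizable, because its $n$th power is a nonzero scalar. It is not the identity, because $\sigma(R)\ne R$. Choose an eigenvector $s$ with eigenvalue $\lambda\ne1$. By $(*)$, its divisor $F$ has the required property.

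*Step 4. We have $nT=0$.*

Take $F$ as in Step 3. On $H^1(F,\mathcal O_F)$ we have $(\sigma^*)^n=1$, and $\sigma^*-1$ is invertible. Hence $\sum_{i=0}^{n-1}(\sigma^*)^i=0$ on this space.

Let $\eta\in T$. By (E), $\eta|_F=\exp(v)$ for some $v\in H^1(F,\mathcal O_F)$. Since $\sigma^*\eta\cong\eta$ by Step 2,
$$
\eta^{\otimes n}|_F\;\cong\;\bigotimes_{i=0}^{n-1}(\sigma^*)^i(\eta|_F)\;\cong\;\exp\Big(\sum_{i=0}^{n-1}(\sigma^*)^iv\Big)\;\cong\;\mathcal O_F .
$$
By Step 1, $\eta^{\otimes n}$ is trivial.

*Step 5. The contradiction.*

Since $n$ is odd, $T$ has odd order. The torsion subgroup of $H^3(S,\mathbb Z)\cong H_1(S,\mathbb Z)$ is also isomorphic to $T$, and $H^0$, $H^1$, $H^4$ are torsion-free. So $H^*(S,\mathbb Z)$ has no 2-torsion, and
$$\dim H^*(S,\mathbb F_2)=1+3+1=5.$$
On the other hand, by Lemma 1, $\operatorname{Fix}(\alpha)$ consists of at least four isolated points and at least one compact curve. Hence $\dim H^*(\operatorname{Fix}(\alpha),\mathbb F_2)\ge4+2=6$. This contradicts (S). ∎

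## 5. Proof of the Theorem

If $G=G_0$, the theorem is the last assertion of Lemma 3. Suppose that $G\ne G_0$. Let $\alpha$ be an involution, let $\tau\in G$, and put
$$\sigma=\alpha\cdot\tau\alpha\tau^{-1}\in G'.$$
Then $\sigma$ lies in $G_0$ by Lemma 2, and it has odd order by Proposition 4. Moreover $\alpha\sigma\alpha=\tau\alpha\tau^{-1}\cdot\alpha=\sigma^{-1}$. By Proposition 5, $\sigma=1$. That is, $\tau\alpha=\alpha\tau$. ∎

In particular, any two involutions of $S$ commute, which is [Ch2, Theorem 3.1]. We also recover [Ch2, Corollary 1.3], the other general result that Chen uses to compute the automorphism groups of Inoue surfaces.

**Corollary.** *The surface $S$ has at most three involutions.*

*Proof.* By the Theorem, the involutions and the identity form an elementary abelian 2-group $E$. Suppose that $1\ne\alpha\in E$. Then $E$ permutes the isolated fixed points of $\alpha$. Their number $KR_\alpha+4$ is odd by Lemma 1(b), so $E$ fixes one of them. The action of $E$ on the tangent plane at that point is faithful and diagonalizable. Hence $|E|\le4$. ∎

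## References

Statement numbers in [Ch2] refer to the 2014 arXiv version.

[AS] M. F. Atiyah and I. M. Singer, *The index of elliptic operators III*, Ann. of Math. 87 (1968), 546–604.

[BHPV] W. Barth, K. Hulek, C. Peters and A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

[Br] G. E. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972.

[CCM] A. Calabri, C. Ciliberto and M. Mendes Lopes, *Numerical Godeaux surfaces with an involution*, Trans. Amer. Math. Soc. 359 (2007), 1605–1632.

[Ch1] Y. Chen, *Commuting involutions on surfaces of general type with $p_g=0$ and $K^2=7$*, arXiv:1404.4461.

[Ch2] Y. Chen, *Notes on automorphisms of surfaces of general type with $p_g=0$ and $K^2=7$*, Nagoya Math. J. 223 (2016), 66–86; arXiv:1408.2254.

[CS] Y. Chen and Y. Shin, *Numerical Godeaux surfaces with many disjoint $(-2)$-curves and applications*, arXiv:2608.27317.

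[CSZ] Y. Chen, Y. Shin and H. Zhang, *Smooth minimal surfaces of general type with $p_g=0$, $K^2=7$ and involutions*, arXiv:2507.01405.

[DMP] I. Dolgachev, M. Mendes Lopes and R. Pardini, *Rational surfaces with many nodes*, Compositio Math. 132 (2002), 349–363.

[La] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.

[LS] Y. Lee and Y. Shin, *Involutions on a surface of general type with $p_g=q=0$, $K^2=7$*, arXiv:1003.3595.
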